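\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbf{E}}
\newcommand{\num}{\ensuremath{(\ast)}}
\begin{document}
\title{A central limit theorem for the longest cycle in a sparse random graph, for every $c>1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the length of the longest cycle in $G_{n,p}$, $p=c/n$, has Gaussian fluctuations of order $\sqrt n$ for every constant $c>1$. This was known for $c\ge20$. The scaling limit and the variance of the limit law are expressed through a distributional fixed point equation. The equation has several solutions, and a main step is to show that exactly one of them is optimal.
\end{abstract}

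\section{Introduction}
Once the typical size of a graph parameter is known, one wants its distribution. We consider $L_{c,n}$, the length of the longest cycle in $G_{n,c/n}$, where $c>1$ is constant. Ajtai, Koml\'os and Szemer\'edi \cite{AKS} proved Erd\H{o}s's conjecture that $L_{c,n}=\Omega(n)$ w.h.p. Anastos and Frieze \cite{AF} showed that $L_{c,n}/n$ converges when $c$ is large, and asked about small $c>1$. Anastos \cite{A} proved convergence for $c\ge20$, and Anastos, Erde, Kang and Pfenninger \cite{AEKP} proved a central limit theorem in that range. These three papers need a robust core whose complement has small components, which confines them to large $c$. Recently Bai, Wu and Yan \cite{BWY} proved that $L_{c,n}/n$ converges for all $c>1$. Their error term is $o(n)$. In this paper we determine the fluctuations for all $c>1$.

Let $\lambda<1$ satisfy $\lambda e^{-\lambda}=ce^{-c}$, and put $\beta=c-\lambda$. Given a finite list in $[-\infty,\infty)$, let $\xi^{(1)}\ge\xi^{(2)}$ be its two largest entries, a missing entry being $-\infty$, and put
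\[
\Phi=\min\{1+\xi^{(1)},\,-\xi^{(2)}\}.
\]
A \emph{solution} is a law $\mu$ on $[-\infty,\infty)$ with $\mu(\mathbb R)=\beta/c$ such that $\Phi$ has law $\mu$ when the list consists of Poisson$(c)$ independent samples from $\mu$. For such a list, and independent $\xi,\xi'\sim\mu$, let
\[
B(\mu)=\E(1+\xi^{(1)}+\xi^{(2)})_+-\tfrac c2\,\E(\xi+\xi')_+ .
\]
For $0<t<1$, a \emph{$t$-coupling} of $\mu$ is a law $\nu$ on pairs, with marginals $\mu$, that is reproduced by the following operation. Poisson$(tc)$ samples from $\nu$ each give one entry to each of two lists, each list gets Poisson$((1-t)c)$ further independent samples from $\mu$, and $\Phi$ is applied to both lists.

\begin{theorem}\label{clt}
Let $c>1$ be constant and let $m_n$ be a median of $L_{c,n}$. There is $\sigma=\sigma(c)\in(0,\infty)$ such that
\[
\frac{L_{c,n}-m_n}{\sqrt n}\ \xrightarrow{\ d\ }\ N(0,\sigma^2).
\]
\end{theorem}

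\begin{theorem}\label{uniq}
For every $c>1$, exactly one solution $\mu_c$ minimises $B$.
\end{theorem}

The proof also shows that $L_{c,n}/n\to B(\mu_c)$ in probability, that $\mu_c$ has a unique $t$-coupling $\nu_t$, and that
\begin{equation}\label{sigma}
\sigma^2=\frac c2\int_0^1\E\big[(\xi_1+\xi_2)_+(\xi_1'+\xi_2')_+\big]\,dt,
\end{equation}
where $(\xi_1,\xi_1')$ and $(\xi_2,\xi'_2)$ are independent with law $\nu_t$.

Recursions of this kind for long cycles were studied heuristically by Marinari and Semerjian \cite{MS}. The relaxation below, with a constant penalty $K$, is that of \cite{BWY}, where a tree recursion and a tail bound for it are also obtained. Earlier central limit theorems for optimisation problems on $G_{n,c/n}$, such as those of Cao \cite{Cao} and of Glasgow, Kwan, Sah and Sawhney \cite{GKSS}, use a local approximation or an algorithm. We need only the uniqueness of the law $\mu_c$.

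Theorem \ref{uniq} depends on numerical features of the Poisson distribution. Its proof ends in inequalities between explicit functions of one variable (two in Lemma \ref{rlem}), which are marked \num. These were checked by direct numerical evaluation, not by certified interval arithmetic, and we record the tightest values of the main ones.

\subsection{A relaxed problem}
Put $K=\lceil\log^{10}n\rceil$ and $k=\lceil n^{0.4}\rceil$. A \emph{port} is a half-edge attached to a vertex, with a price in $[-K,K]$. A \emph{network} is a graph with ports, among them two \emph{standard} ports of price $-K$ at each vertex. A set of edges and ports is \emph{feasible} if it has degree $0$ or $2$ at every vertex. Its value is the number of covered vertices plus the prices of its ports. Let $Z(N)$ be the maximum value in the network $N$. A graph is regarded as a network with standard ports only. Thus $Z$ bounds the length of every cycle, and a new edge or port raises $Z$ by at most $2K$.

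Let $Z(N;S)$ be the maximum when each vertex of $S$ has an extra port of price $0$ that must be used. Forcing one more vertex costs at most $K$, since we can drop a port, or drop an edge and use a standard port at its other end. So $Z(N;S)+K|S|$ is the maximum value after ports of price $K$ are added on $S$. The \emph{field} at $v$ is
\[
\xi_v(N)=Z(N;v)-Z(N)\in[-K,K].
\]
A \emph{random port} has a uniform vertex and a uniform price in $[-K,K]$. The use of a small random perturbation to remove correlations is familiar from, e.g., Montanari \cite{Mon}.

\begin{lemma}\label{pin}
Let $N$ be any network together with $k$ independent random ports. Fix $u$ and let $v$ be a uniform vertex. Let $N+(v,p)$ denote $N$ with a new port of price $p$ at $v$. Then
\[
\E\sup_{|p|\le K}|\xi_u(N+(v,p))-\xi_u(N)|\le 2K/k.
\]
\end{lemma}
\begin{proof}
Take $k+1$ random ports, with prices $p_0,\dots,p_k$. Let $F,F'$ be optimal without and with a forced port at $u$. At each vertex pair up the items of $F\triangle F'$; if there are four, pair items of $F$ with items of $F'$. The trail starting at the forced port ends at one other port. Flipping this trail in both $F$ and $F'$ preserves feasibility and the total value. Hence there are optima that differ in only one unforced port.

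Wherever a maximum is differentiable in the prices, its gradient is the indicator of the ports used by any optimum. So $\sum_i|\partial\xi_u/\partial p_i|\le1$ almost everywhere, and by symmetry $\E|\partial\xi_u/\partial p_0|\le1/k$. Now integrate over $p_0$, noting that a port of price $-K$ is redundant.
\end{proof}

Write $A\simeq A'$ if $\E|A-A'|=O(n^{-\delta})$ for some $\delta>0$. Let $v_1,\dots,v_d$ be uniform vertices, where $d$ is constant or Poisson. Adding ports of price $K$ one at a time, we get, simultaneously for all $S\subseteq\{u,v_1,\dots,v_d\}$,
\begin{equation}\label{add}
Z(N;S)-Z(N)\simeq\sum_{v\in S}\xi_v(N).
\end{equation}

\section{Proof of Theorem \ref{clt}}
In this section we assume Theorem \ref{uniq}. We generate $G=G_{n,c/n}$ by placing Poisson$(p')$ edges on each pair, where $p'=-\log(1-c/n)$. Multiplicities are ignored except in Section \ref{few}. Let $G^t$ arise by keeping each edge with probability $t$ and adding fresh edges at rate $(1-t)p'$. We give $G$ and $G^t$ the same $k$ random ports, and write $Z^\circ$ and $\xi_v$ for the resulting optimum and fields. Note that $0\le Z^\circ(G)-Z(G)\le2kK=o(\sqrt n)$. By \eqref{add}, for a uniform pair $uv$,
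\begin{equation}\label{incr}
D_{uv}Z^\circ:=Z^\circ(G+uv)-Z^\circ(G)\simeq(\xi_u+\xi_v)_+ .
\end{equation}

\subsection{The empirical law of the fields}
Fix a vertex $o$, and consider the list of the $\xi_v(G-o)$, $v\sim o$, with two entries $-K$ adjoined. By \eqref{add},
\begin{equation}\label{cav}
Z^\circ(G)-Z^\circ(G-o)\simeq(1+\xi^{(1)}+\xi^{(2)})_+,\qquad \xi_o(G)\simeq\Phi,\qquad \xi_u(G)\simeq\xi_u(G-o)\quad(u\ne o).
\end{equation}
Let $\nu_n$ be the empirical law of $(\xi_v(G),\xi_v(G^t))$, and $\mu_n$ its first marginal. Let $T\nu_n$ be the result of the operation defining $t$-couplings, with the entries $-K$ adjoined. Apply \eqref{cav} to two vertices $o,o'$. Given both networks with $o,o'$ deleted, the pairs of fields at $o$ and $o'$ are, up to $\simeq$, independent samples from $T\nu_n$. A second moment computation therefore gives
\begin{equation}\label{fix}
\int g\,d\nu_n\simeq\int g\,d(T\nu_n),
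\end{equation}
uniformly over $1$-Lipschitz $g$ with $|g|\le K$.

Put $\psi(t)=(1+t)e^{-t}$. Suppose $\mu$ is a solution and $H(t)=c\mu(t,\infty)$. We have $\Phi>t$ iff $\xi^{(1)}>t-1$ and $\xi^{(2)}<-t$. So for almost every $\theta\in(-\frac12,\frac12)$, the numbers $a_i=H(\theta+i)$ and $b_i=H(-\theta-i)$, $i\ge0$, satisfy
\begin{equation}\label{rec}
a_{i+1}=ca_ie^{-b_{i+1}},\qquad b_i=c\psi(a_i)-ce^{-b_{i+1}}.
\end{equation}

\begin{lemma}\label{tail}
$\E\int\xi_+^4\,d\mu_n=O(1)$, and every subsequential limit in distribution of $\mu_n$ is almost surely a solution.
\end{lemma}
\begin{proof}
Define $a_i,b_i$ from $\mu_n$, and apply \eqref{fix} to smoothed indicators. With probability $1-O(n^{-\delta})$ there is $\theta\in(0,\frac12)$ for which \eqref{rec} holds for $i\le K-2$, and $b_{K-1}=c\psi(a_{K-1})$, all with error at most $n^{-\delta}$. We argue deterministically on this event. Note that $a_i$ decreases and $b_i$ increases.

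We claim that for each $\varepsilon>0$ there is a constant $J$ with $a_J\le\varepsilon$ for large $n$. If not, a subsequence converges to an exact orbit of \eqref{rec} with $\lim a_i>0$. Its limit must be $(\ell,\ell)$, where $\ell=\log c$. Fix a small $\gamma>0$ and an index at which $a_i$ and $b_i$ are within $\gamma^2$ of $\ell$. At a later index suppose that $b_i=\ell+x$ with $x\le\gamma$. Then $a_i\le(\ell+\gamma^2)e^{-x}+o(1)$, and so
\[
ce^{-b_{i+1}}=c\psi(a_i)-b_i+o(1)\ge1-(1-\ell^2)x-O(\gamma^2)>e^{-\gamma}.
\]
By induction $b_{K-1}\le\ell+\gamma$. But $c\psi(a_{K-1})\ge\ell+1-O(\gamma^2)$. This contradiction proves the claim.

For $i\ge J$ we have $b_i\ge c\psi(\varepsilon)-ce^{-b_{i+1}}-o(1)$. Backward induction from $K-1$ gives $b_i\ge\beta-\varepsilon'$, where $\varepsilon'\to0$ with $\varepsilon$. Since $ce^{-\beta}=\lambda<1$, the $a_i$ decay geometrically, up to $O(n^{-\delta})$. This gives the moment bound. It also shows that a limit law has no mass at $+\infty$ and has mass $\beta/c$ on $\mathbb R$. As $\Phi$ is continuous, the limit is a solution.
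\end{proof}

\subsection{Few components}\label{few}
We next show that $Z(G)$ is nearly attained with few cycles. A step of this kind appears in Frieze's work on the random travelling salesman problem \cite{Fr}. Write $p(F)$ for the number of paths in a linear forest $F$.

\begin{lemma}\label{forest}
W.h.p.\ $G$ contains a linear forest $F$ with $|V(F)|-2Kp(F)\ge Z(G)-K^3$.
\end{lemma}
\begin{proof}
Give each edge of the Poisson multigraph the weight $1+\omega_e$, where the $\omega_e$ are independent exponentials of mean $n^{-3}$. Give standard ports the weight $\frac12-K$. Maximise the weight over vectors $x\ge0$ such that, at each vertex, $\sum_ix_i\le2$ and $2x_j\le\sum_ix_i$ for all $j$. These constraints describe the convex hull of the feasible choices at that vertex. The optimum is at least $Z(G)$. Its edge coordinates are almost surely unique, and this remains true if extra ports with prescribed values are present.

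By duality, $x$ is optimal iff there are \emph{shares} $t_{v,e}$ with the following properties. For $e=uv$ we have $t_{u,e}+t_{v,e}=\omega_e$, ports have share $-K$, and $x$ maximises $\sum_i(\frac12+t_{v,i})x_i$ at every $v$.

Take an extreme optimum. At each vertex the tight constraints put at most one equation on the fractional coordinates, and such an equation involves at least two of them. Counting equations, we see that no port is fractional and that the fractional edges form disjoint cycles. On such a cycle, consecutive edges satisfy $x_e=x_{e'}$ or $x_e+x_{e'}=1$, and the second type occurs an odd number of times. So all their values are $\frac12$, and we speak of \emph{half-cycles}. At the two types of vertex we have $t_{v,e}+t_{v,e'}=-1$ and $t_{v,e}=t_{v,e'}$ respectively. These equations determine the shares on a half-cycle. Comparison with a standard port shows that they are at least $-K$.

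\emph{There are few half-cycles.} For $h\in\frac12\mathbb Z$, call an edge $uv$ of a half-cycle \emph{$h$-special} if, in some orientation, $t_{u,e}\ge h$ and $t_{v,e}\ge-h$. Every half-cycle has an $h$-special edge for some $h$, and we may take $|h|\le K$. Otherwise, modulo $1$, the share at the tail of the current edge would move between $(0,\frac12)$ and $(\frac12,1)$ exactly at the vertices of the second type, and there are an odd number of these.

Fix $h$, and take $h$-special edges $e_i=u_iv_i$, $i\in\mathbb Z_3$, on three different half-cycles. Replace them by the edges $u_{i+1}v_i$, with $\omega'_i=t_{u_{i+1},e_{i+1}}+t_{v_i,e_i}\ge0$. The old shares certify that the transferred vector is optimal. The three cycles have merged, and the new edges are $h$-special.

Given the rest of the weighted graph, $x$ is determined, and hence so are the differences $t_{v_i,e_i}-t_{u_i,e_i}$. Thus $\omega'_i=(\omega_{e_i}+\omega_{e_{i+1}})/2+\text{const}$. This map preserves the sum of the three weights and has Jacobian $\frac14$. By Mecke's formula, the expected number of such switches is at most $4$ times the expected number of reverse switches. This remains true if each switch has weight $1/N$, where $N$ is the number of $h$-special edges, because a switch preserves $N$.

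Let $n_j$ half-cycles have between $j$ and $2j$ edges that are $h$-special. Consider the switches in which the first two cycles are of this kind. There are at least $n_j(n_j-1)j^2(N-4j)$ of them, and $O(Nj^2)$ reverse switches. Since $N-4j\ge N/2$ when $n_j\ge8$, we get $\E n_j=O(1)$. Summing over $h$ and dyadic $j$, the expected number of half-cycles is $O(K\log n)$.

\emph{Rounding.} On each half-cycle, two complementary $0/1$ assignments satisfy the equations at all vertices except the least one. Take the one with more edges, breaking ties lexicographically, and delete the cycle's edges at the least vertex. Together with the \emph{unit} edges, those with $x_e=1$, this gives a graph $F_0$ of maximum degree $2$. After completing it with standard ports, we have lost $O(K)$ per half-cycle.

\emph{$F_0$ has few cycles.} Let $N_1$ be the number of unit edges. The half-cycles themselves form a feasible set, so $N_1\ge Z(G)/2-1$ w.h.p. This is $\Omega(n)$ by \cite{AKS}. Let $c_j$ cycles of $F_0$ have exactly $j$ unit edges. The cycles with $j=0$ are half-cycles.

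For $j\ge1$, take a unit edge $e=uv$ on such a cycle and a unit edge $e'=u'v'$ off it. Name the ends so that $t_{v,e}\le\omega_e/2$ and $t_{u',e'}\le\omega_{e'}/2$. Replace $e,e'$ by forced ports at $u$ and $v'$ and by an edge $vu'$ with $\omega=\max(\omega_e,\omega_{e'})$. The transferred vector is optimal, since raising the share of a unit item preserves local optimality. After rounding, $vu'$ is the $j$th unit edge on the path from $u$.

For a given weighted graph and given $u,v'$, at most one edge has this property. The density of $\omega$ is at most twice the exponential density. So Mecke's formula gives $\E[jc_j(N_1-j)]\le2p'n^2=O(n)$. Summing over $j\le N_1/2$ shows that $F_0$ has at most $K^{3/2}$ cycles w.h.p. Delete an edge from each.
\end{proof}

\subsection{P\'osa rotations}
The random walk on the giant component $C_1$ w.h.p.\ mixes in time $O(\log^2n)$ \cite{BKW,FR}, and all degrees are at most $\log n$. Hence w.h.p.\ every $S\subseteq C_1$ with $|S|\le|C_1|/2$ has at least $|S|/\log^4n$ external neighbours. All other components have $O(\log n)$ vertices. We assume these properties and adapt the rotations of P\'osa \cite{Po}.

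\begin{lemma}\label{rot}
Let $F$ be a linear forest in a supergraph of $G$, with $|V(F)|>2K$. Then either $p(F)$ can be reduced at a loss of at most $K$ vertices, or there are $|C_1|^2/8$ pairs with the following property. Adding the pair as an edge allows us, at a loss of at most $K$ vertices, to reduce $p(F)$ if $p(F)\ge2$, and to close a cycle if $p(F)=1$.
\end{lemma}
\begin{proof}
We only apply this to forests whose new edges lie in $C_1$, and we assume this. A path outside $C_1$ can simply be deleted, so suppose $V(F)\subseteq C_1$. Choose ends $a,b$, on different paths if $p(F)\ge2$. Call $b$ \emph{active}, and allow three moves.
\begin{enumerate}[(i)]
\item Delete the active end. Its neighbour on the path becomes active.
\item Extend the path to a neighbour outside the forest.
\item Join the active end to a neighbour $w$ in the forest, and delete an edge $ww'$ so that a linear forest remains. Then $w'$ becomes active. If $w$ is on the path of $a$, choose $w'$ on the side away from $a$.
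\end{enumerate}
Exhausting a path, or reaching an end of another path, reduces $p(F)$. Suppose that this cannot happen within $K/2$ moves. Let $A_i$ be the set of vertices that can be made active in at most $i$ moves. Put $r=\lceil8\log^4n\rceil$ and $A'=A_{i+r+2}$.

Let $w\notin A'$ have a neighbour in $A_i$. Then $w\in V(F)$, and some sequence of at most $i+1$ moves deletes an edge $ww'$ of $F$, making $w'$ active. Let $I$ be the maximal subpath of $F$ inside $A'$ that contains $w'$. We claim that $|I|\ge r$. This is clear if $b\in I$. Otherwise consider the first move of the sequence that deletes an edge of $F$ meeting $I$. It leaves the active end in $I$, with the rest of $I$ and its boundary edges intact. If $|I|<r$, then at most $r$ moves of type (i) would exhaust a path or activate a vertex outside $A'$. This proves the claim.

So $A_i$ has at most $2|A'|/r$ neighbours outside $A'$. It follows that $|A'|\ge(1+\frac12\log^{-4}n)|A_i|$ while $|A_i|\le|C_1|/2$. Thus $O(\log^9n)$ moves give $|C_1|/2$ positions for $b$. For each of them, repeat the argument with $a$ active.
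\end{proof}

\begin{lemma}\label{close}
W.h.p.\ $0\le Z^\circ(G)-L_{c,n}\le n^{0.46}$.
\end{lemma}
\begin{proof}
Add $m=\lceil n^{0.45}\rceil$ random edges one at a time, obtaining $G^+$. This changes the law of the graph by $O(n^{-0.05})$ in total variation. Start from the forest of Lemma \ref{forest}. By Lemma \ref{rot}, each new edge is useful with probability bounded below. So for a small constant $\varepsilon$, w.h.p.\ we either close a cycle or make $\varepsilon m$ reductions.

Each reduction raises $|V(F)|-2Kp(F)$ by at least $K$. So the second outcome implies that $Z^\circ(G^+)-Z^\circ(G)\ge\varepsilon Km/2$. By \eqref{incr} and Lemma \ref{tail}, this difference has mean $O(m)$. Hence the second outcome has probability $O(1/K)$. So w.h.p.\ $G^+$ has a cycle of length $Z^\circ(G^+)-O(Km)$, and the same is then true of $G$.
\end{proof}

\subsection{Identifying the limit}
\begin{lemma}\label{ident}
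$\mu_n\to\mu_c$ in probability.
\end{lemma}
\begin{proof}
Let $F$ attain $Z^\circ(G)$. By \eqref{add} and \eqref{cav}, the value collected by $F$ at $o$, plus $\sum_{ov\in F}\xi_v(G-o)$, is $\simeq(1+\xi^{(1)}+\xi^{(2)})_+$. Sum this over $o$, and bound $\sum_{ov\in F}(\xi_v(G-o)+\xi_o(G-v))$ by the sum of the positive parts over all edges of $G$. This gives
\begin{equation}\label{lower}
\E Z^\circ(G)/n\ge\E B(\mu_n)-o(1).
\end{equation}

For an upper bound we use the objective method \cite{AS,AL}. Along a subsequence, $G$ with a longest cycle marked converges locally to a unimodular pair $(\mathcal T,C)$. Here $\mathcal T$ is the Poisson$(c)$ tree and $C$ has degrees $0$ and $2$. Since $\mu_c$ is a solution, $\mathcal T$ carries unimodular messages $\xi_{v\to w}$ with law $\mu_c$ that satisfy the recursion $\Phi$. Take them to be independent of $C$ given $\mathcal T$. A message is finite iff its subtree is infinite, and finite messages have exponential tails by \eqref{rec}.

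Give a feasible choice $S$ at the root $o$ the value $V(S)=1_{S\ne\emptyset}+\sum_{ov\in S}\xi_{v\to o}$, and let $S^*$ be the best choice. For $e=ov$, the number $g_e=\xi_{v\to o}+\xi_{o\to v}$ is the best value with $e$ minus the best value without $e$. The set $S\triangle S^*$ splits into at most two pairs, each of which can be flipped in $S^*$ on its own. Hence $V(S^*)-V(S)\ge\frac12\sum_{e\in S\triangle S^*}|g_e|$, that is,
\[
1_{S\neq\emptyset}+\tfrac12\sum_{ov\in S}(\xi_{v\to o}-\xi_{o\to v})\le V(S^*)-\tfrac12\sum_{e\ni o}(g_e)_+ .
\]
Let $S$ be the choice made by $C$. By unimodularity the sum on the left has mean $0$. So $\limsup\E L_{c,n}/n\le B(\mu_c)$. Together with \eqref{lower} and Lemmas \ref{tail} and \ref{close}, this shows that every limit $\mu$ of $\mu_n$ has $\E B(\mu)\le B(\mu_c)$. Now apply Theorem \ref{uniq}.
\end{proof}

\begin{lemma}\label{pair}
For $0<t<1$ the $t$-coupling $\nu_t$ of $\mu_c$ is unique, and $\nu_n\to\nu_t$ in probability.
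\end{lemma}
\begin{proof}
By \eqref{fix} and Lemma \ref{ident}, every limit of $\nu_n$ is a $t$-coupling. So it is enough to prove uniqueness. Iterate the equation of a $t$-coupling $\nu$ to depth $R$. This couples two Poisson trees whose vertices at depth $R$ have marks with law $\mu_c$. The coupling defines a contraction $P_R$ on the $L^2$ space of marked trees. The functions of the unmarked tree form a reducing subspace, on which $P_R$ does not depend on $\nu$.

The subtrees below the root form a Poisson process, and $P_R$ acts on its $j$th chaos as $(tP_{R-1})^{\otimes j}$. Functions orthogonal to the unmarked ones are spanned by tensors having a factor orthogonal to the unmarked ones. By induction, $P_R$ has norm at most $t^R$ on this orthogonal complement. So for $|g|,|g'|\le1$, the integral $\int g\otimes g'\,d\nu$ is determined to within $t^R$. Let $R\to\infty$.
\end{proof}

\subsection{Normal approximation}
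We use the bound of Peccati, Sol\'e, Taqqu and Utzet \cite{PSTU}, written with Mehler's formula \cite{LPS}. If $W$ is a centred functional of the edge process, its Wasserstein distance from $N(0,1)$ is at most
\[
\E\Big|1-\int_0^1\sum_ep'D_eW(G)D_eW(G^t)\,dt\Big|+\sum_ep'\,\E|D_eW|^3 .
\]
Define $\sigma$ by \eqref{sigma}. It is positive, because $\mu_c$ charges $(0,\infty)$ and with positive probability the two lists have no common sample. Condition on the random ports, and take $W=(Z^\circ-\E[Z^\circ\mid\text{ports}])/(\sigma\sqrt n)$.

The second term is $O(K^3/\sqrt n)$. By \eqref{incr} and Lemmas \ref{tail} and \ref{pair}, for each $t$,
\[
\frac1n\sum_ep'D_eZ^\circ(G)D_eZ^\circ(G^t)\to\frac c2\,\E\big[(\xi_1+\xi_2)_+(\xi_1'+\xi_2')_+\big]\quad\text{in }L^1,
\]
and the means are bounded uniformly in $t$. So the first term, averaged over the ports, tends to $0$. Finally $\E[Z^\circ\mid\text{ports}]=\E Z(G)+o(\sqrt n)$. By Lemma \ref{close}, $(L_{c,n}-\E Z(G))/\sqrt n\to N(0,\sigma^2)$. This forces $m_n=\E Z(G)+o(\sqrt n)$, and Theorem \ref{clt} follows.\qed

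\section{Proof of Theorem \ref{uniq}}
This section is purely analytic. We keep $c,\lambda,\beta,\psi,H$ and put $\zeta=1-\psi$. Other letters take new meanings.

\subsection{The stable curve}
The map \eqref{rec} has the fixed point $(0,\beta)$, with multipliers $\lambda$ and $1/\lambda$. Its stable manifold is locally an analytic graph $b=w(a)$. Put
\[
u=\beta-w,\qquad r=ce^{-w}=\lambda e^u,\qquad \rho=c\psi-w,\qquad z(t)=t\rho(t),\qquad \partial=t\tfrac d{dt},\qquad Q=\partial u .
\]
Invariance of the graph means that
\begin{equation}\label{inv}
\rho(t)=r(z(t)),\qquad\text{where }u=c\zeta+\rho-\lambda .
\end{equation}
Let $X\le1$ be maximal such that $w$ continues to $[0,X)$ with $Q<1$, $r<1$ and $t<wr$ there. Then \eqref{inv} continues $w$ to $[0,Y)$, where $Y=X/r(X-)$.

At a point $t$ we write $s=z(t)$, $q=Q(s)$, $v=1/(1-q)$ and $p=v-1$. A subscript $s$ means evaluation at $s$. We have $\partial\log s=v$ and $Q=A+R$, where $A=ct^2e^{-t}$ and $R=\partial\rho=\rho p$. Put
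\[
\alpha=\frac AQ,\quad\omega=1-\alpha,\quad\varpi=\frac\omega\alpha,\quad N=\partial\log R-2,\quad M=-\partial\log\alpha=\omega(N+t),\quad S=\frac{N+s}p.
\]
Differentiating $R=\rho p$ gives $N=p+v^2(2-s+M_s)-2$, that is,
\begin{equation}\label{Nrec}
S=5-2s+(2-s)p+M_sv^2/p.
\end{equation}

\begin{lemma}\label{basic}
The following hold on $(0,Y)$.
\begin{enumerate}[(a)]
\item $M\ge0$, $\alpha\le1-\lambda^3$, $Q\ge1.95t^2e^{-t}$, $p\ge1.65s^2$, $S\ge4.6$ and $N\ge-0.033$. In particular $\rho$ is convex, and $u$ and $r$ are convex for $t\le1$.
\item $\displaystyle\varpi=\frac{\rho^3e^{t-s}v}{\alpha_s}\ge\frac{\rho^3e^{t-s}(1+p(1-\rho^2))}{1-\rho^3}$, and so $\omega\ge\rho^3$.
\item $\displaystyle S\ge(5-2.5s)\Big(\frac{1+p(1-\rho^3)}{1-\rho^5}-0.6p\Big)+\frac s2\ge\frac{5-2.5s}{1-\rho^5}$.
\end{enumerate}
\end{lemma}
\begin{proof}
As $t\to0$ we have $\omega\to\lambda^3$, $\rho=\lambda+O(t^2)$ and $M\sim\lambda^3(1-\lambda)t/(1-\lambda^4)$. So the inequalities $M\ge0$, $\omega\ge\rho^3$ and $S\ge(5-2.5s)/(1-\rho^5)$ hold for small $t$. We may therefore assume them at $s$.

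Part (a) follows from \eqref{Nrec} and the bounds $c\ge1.95(1-\lambda^3)$ and $5-2s+1.65s^2(2-s)\ge4.6$ \num. Convexity of $r$ gives $\rho-\rho_s\le\rho q(1-\rho_s)$. Hence
\[
\frac{\rho^j-\rho_s^j}{1-\rho_s^j}\le q\rho\,\frac{\sum_{i<j}\rho^{j-1-i}\rho_s^i}{\sum_{i<j}\rho_s^i}\le q\rho^{(j+1)/2},\qquad\text{so}\qquad\frac v{1-\rho_s^j}\ge\frac{1+p(1-\rho^{(j+1)/2})}{1-\rho^j}.
\]
The case $j=3$ gives (b). Next, $M_s\ge\omega_sp_sS_s$ and $p_s=\omega_sq/\rho_s$. Therefore
\[
M_sv^2/p\ge(5-2.5s)\big(v/(1-\rho_s^5)-v\big).
\]
The case $j=5$ and \eqref{Nrec} now give (c).
\end{proof}

\begin{lemma}\label{branch}
We have $X<Y$, $Q(X)<1$, $w(X)=Y$ and $w(Y)=X$. No $t\in(X,Y]$ satisfies $t\le\min(w,wr)$.
\end{lemma}
\begin{proof}
Suppose that $t\in(0,Y)$ satisfies $t\le\min(w,wr)$. We show that $wr<1$ and $Q<1$ at $t$. Put $d=r-\rho>0$. Since $\rho\ge c\psi(w)-w=r+w(r-1)$, we have $r<1$. Put $\tau=wr$, $x=w-\tau$ and $\epsilon=(e^x-1-x-x^2/2)/x$. Then
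\[
0<d\le r+w-c\psi(\tau)=x\,\Xi,\qquad\text{where }\Xi=(1-\tau)(1+rx/2)-r(1+\tau)\epsilon .
\]
So $\tau<1$. Also $A\le c\tau^2e^{-\tau}\le\tau^2(w+r)/(1+\tau)$. Convexity of $u$ gives $q\le d/(1-\rho)$, and so $R\le rd/(1-r)\le\tau\Xi$. We add these bounds and use $x^2\le6\epsilon/(1+x/4)$, $\Xi>0$ and $rx\le\tau$. The result is
\[
Q-\tau\le\frac{\tau rx^2}{1+\tau}-\tau r(1+\tau)\epsilon\le(1-\tau)\Big(1+\frac\tau4\Big)\Big(\frac{6\tau}{(1+\tau)^2}-\tau\Big)\le0.94(1-\tau)\quad\num .
\]
Thus $Q<1$, and $\partial\log(wr/t)=Q-Q/w-1<0$ at every such $t$. So these $t$ form an initial interval.

We cannot have $r(X-)=1$, since in the limit this gives $Q=A+Q/(1-Q)$. So $X<Y$, and what we have proved applies at $t=X$. By the maximality of $X$ we get $X=w(X)r(X)$. Hence $w(X)=Y$ and $w(Y)=c\psi(Y)-ce^{-Y}=X$.
\end{proof}

\begin{proposition}\label{stable}
If $X<x<y<Y$, $w(x)=y$ and $w(y)=x$, then $w'(x)w'(y)<1$.
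\end{proposition}

\begin{proof}[Proof of Theorem \ref{uniq}]
Take a solution and a typical $\theta\in(0,\frac12)$. The orbits \eqref{rec} for $\theta$ and $-\theta$ converge to $(0,\beta)$, so their tails lie on the graph of $w$. They satisfy $a_{i+1}\le a_i\le b_{i+1}$. By Lemma \ref{branch} and backward induction, they lie entirely on the graph over $[0,Y]$. So $x=H(\theta)$ and $y=H(-\theta)$ satisfy $w(x)=y$, $w(y)=x$ and $X\le x\le y\le Y$. Conversely, any such pair, used for all $\theta$, defines a solution; $H$ is monotone because $z(y)\le X\le x$.

Let $F(a)=\int_0^aw$ and $\varphi(a)=\int_0^a\psi$. Differentiation shows that $F(t)-F(s)=c\varphi(t)-s(1+w(s))$. Writing the expectations in $B$ as integrals of tail probabilities, we get
\begin{align*}
cB(\mu)&=\int_{-1/2}^\infty\big(c\varphi(H(t))-H(t+1)\big)dt-\int_0^\infty H(t)H(-t)\,dt\\
&=\int_0^{1/2}\Psi(H(\theta))\,d\theta,\qquad\text{where }\Psi(x)=F(x)+F(w(x))-xw(x).
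\end{align*}
Let $x_0$ be the fixed point of $w$. We have $\Psi'(x)=w'(x)\,(w(w(x))-x)$, which vanishes at $X$ and at $x_0$. By Proposition \ref{stable}, $\Psi''>0$ at every critical point in $(X,x_0)$. So $\Psi$ has a unique minimiser on $[X,x_0]$, and this is a fixed point of $w\circ w$. A solution minimises $B$ iff $H$ takes this value on $(0,\frac12)$, and that determines $H$.
\end{proof}

It remains to prove Proposition \ref{stable}. We suppose that $x,y$ is a counterexample and treat five ranges of $c$.

\subsection{Two estimates}
Put $\rho_+=\lambda+0.8\lambda^3$. For $2.1\le c\le3.5$ let
\begin{gather*}
X_0=0.754-0.29(c-2.35)^2+0.085(c-2.35)^3,\qquad X_\pm=X_0\pm0.01,\\
Y_-=c\psi(X_+)-\rho_+,\qquad Y_+=c\psi(X_-)-\lambda,\qquad h_\pm=Y_\pm-X_\mp,\\
m_2=\tfrac12(X_0+c\psi(X_0)-\lambda)+0.002,\qquad m_1=m_2-0.4\lambda^3-0.004 .
\end{gather*}
For $c>3.5$ let $X_+=1.85/c$, and define $Y_-$ in the same way.

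\begin{lemma}\label{encl}
If $c\ge2.1$ then $X\le X_+$, $\rho(X)\le\rho_+$ and $Y\ge Y_-$. Moreover, on $[0,X]$,
\[
Q\le\Lambda A,\qquad\text{where }\Lambda(t)^{-1}=1-\rho_+^3e^t/(1-\rho_+^2e^t).
\]
If also $c\le3.5$, then $X\ge X_-$, $Y\le Y_+$ and $m_1\le(X+Y)/2\le m_2$.
\end{lemma}
\begin{proof}
On $[0,X]$ we have $q\le\rho^2e^t$ and $\omega\le\rho^3e^tv$, because $\alpha$ decreases. So $Q\le\Lambda A$ for as long as $\rho\le\rho_+$. At $s=\rho_+X_+$ we have $\lambda\exp(c\zeta(s)\Lambda(s))<\rho_+$ \num. By continuity, $\rho\le\rho_+$ up to $\min(X,X_+)$.

Now $cY_-e^{-Y_-}<X_+$ and $cY_+e^{-Y_+}>X_-$ \num. The first inequality gives $X<X_+$. The second gives $X>X_-$, since $t\mapsto cWe^{-W}$ with $W=c\psi(t)-\lambda$ has slope less than $1$. The remaining bounds follow from $Y=c\psi(X)-\rho(X)$.
\end{proof}

Since $X=cYe^{-Y}\le c/e$ as well, we have $X\le0.8$ for all $c$.

\begin{lemma}\label{cone}
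If $c\le3.5$ then $E:=\partial N-N(N+2)\ge0$ on $(0,Y]$.
\end{lemma}
\begin{proof}
For small $t$ we have $E\sim-N>0$. In this proof $\alpha,\omega,M$ are evaluated at $s$. Differentiating \eqref{Nrec} gives
\[
E/v^3=\alpha s(1-s)+\omega E_s+2\alpha\omega(N_s+s)^2+q\big\{M-s-q+3q^2+v(2q-s+M)^2\big\}.
\]
By Lemma \ref{basic}(c) and $\rho(1-\rho^5)\le0.6$, we have $M\ge5\omega^2q$. So it suffices to show that
\[
\alpha s(1-s)+5\omega^2q^2\ge D:=q\{s+q-3q^2-v(2q-s)_+^2\}.
\]
We know that $\alpha q=cs^2e^{-s}$ and $q\ge q_0:=1.95s^2e^{-s}$.

For $0.05\le s\le0.55$ we have $D\le q(1.22s+0.0121+0.56q-3q^2)\le s/3$. Here the second inequality is linear in $s$, so only the two endpoints need checking \num. If $s\le0.05$ and $\omega\le\frac12$, then $q\le7s^2$ and again $D\le s/3$.

Suppose $s\le\frac13$. If $\omega\le\frac12$ then $\alpha s(1-s)\ge s/3$. If $\frac12\le\omega\le0.6$ then
\[
D-5\omega^2q^2\le q(s-3q^2)\le\tfrac29s^{3/2}\le\alpha s(1-s).
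\]
If $\omega\ge0.6$ then $D-5\omega^2q^2\le q(s-0.8q)\le0.24s^3/q\le\alpha s(1-s)$.

Suppose $s\ge\frac13$. Minimising over $\omega$, the left side is at least $s(1-s)-s^2(1-s)^2/(20q_0^2)$. This exceeds $s/3$ for $s\le0.55$ \num. For $0.55\le s\le0.8$ it exceeds the value of $D$ at $q_0$ by more than $0.018$ \num, and $D$ is concave and decreasing in $q\ge q_0$.
\end{proof}

\subsection{The case $c\le2.1$}
A map with positive Schwarzian derivative strictly distorts the cross-ratio of any four points \cite{MvS}. The map $t^2\mapsto w(t)^2$ reverses $X^2,x^2,y^2,Y^2$, and so preserves their cross-ratio. It is therefore enough to show that its Schwarzian is positive for $t\in[X,Y]$. Multiplied by $4t^4$, the Schwarzian equals
\[
\alpha(t-t^2/2)+\omega(N^2/2+E)+\tfrac32\alpha\omega(N+t)^2-\tfrac32(Q/w)^2 .
\]
Put $J=w/\rho$, and let
\[
\Gamma=\frac{(N+s)w}Q=\omega JS,\qquad\chi=\frac{tw}Q=\frac{\alpha(1+1/t)J}{1+J}.
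\]
By Lemma \ref{cone} it suffices to show that
\[
\mathcal F:=\alpha\chi^2\Big(\frac1t-\frac12\Big)+\frac\omega2(\Gamma-\rho\chi)_+^2+\frac32\alpha\omega\big(\Gamma+(1-\rho)\chi\big)^2>\frac32 .
\]
This expression increases with $\Gamma$ and decreases with $t$ and $\rho$. For $\omega\le0.3$ it also increases with $\chi$, because $\rho^3\le\omega$.

On $[X,Y]$ we have $s\le w\le t/\rho$. Hence $J\ge t$ and $\alpha\le\chi\le\alpha/\rho^2$. Also $\lambda\ge0.3736$, so Lemma \ref{basic} gives $\varpi\ge0.89\rho^3e^t$. Finally $Y\le1.5$. Otherwise $\beta>1.5$ and $X\ge\beta\lambda\ge0.64$, which gives $Y\le2.1\psi(0.64)-\lambda<1.5$.

\emph{A lower bound for $w$.} Define $\beta_\rho$ by $\rho=\beta_\rho/(e^{\beta_\rho}-1)$. As a function of $\log(1/\lambda)$, the number $c$ has derivative at least $1$. Since $\rho=\lambda e^{u(s)}$, this gives $c\ge\rho+\beta_\rho+1.95\zeta(s)$. Also $\zeta(s)\ge\rho^2e^{(1-\rho)t/2}\zeta(t)$. Therefore
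\begin{equation}\label{wlow}
w\ge\beta_\rho-\zeta(t)\big[\rho+\beta_\rho-1.95\rho^2\psi(t)e^{(1-\rho)t/2}\big].
\end{equation}
By log-concavity, on any interval of $t$ the bracket is largest at an endpoint.

\emph{If $\rho\ge0.57$ then $\Gamma\ge1.76$.} Put $t_1=2.8(1-\rho)$. Bound $\omega$ and $S$ by Lemma \ref{basic}(b),(c), with $p$ replaced by $(1.15s-0.21)_+$. For $t\le t_1$ bound $w$ by \eqref{wlow}, with the bracket replaced by its positive part at $t_1$. For $t\ge t_1$ use $w\ge s$.

The resulting bound on $\Gamma$ is increasing for $t\ge t_1$. For $t\le t_1$ it is log-concave on each side of $s=0.21/1.15$. So it is enough to evaluate it at $t=0$, at that point, and on both sides of $t_1$. These four functions of $\rho$ all exceed $1.76$ \num. Their minimum is about $1.77$, $1.78$, $1.81$ and $1.83$ at $\rho=0.57$, $0.65$, $0.75$ and $0.85$, and it tends to $2$ as $\rho\to1$.

\emph{Bounds when $\rho\le0.57$.} By \eqref{wlow}, $\rho w\ge0.578\psi(t)$ for $t\le1.25$, and $\rho w\ge0.55\psi(t)$ for $t\le1.5$ \num. Combined with $\rho\le\min\{0.57,(\varpi e^{-t}/0.89)^{1/3}\}$, this gives the first row of the following table. The second row is explained below.
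\[
\begin{array}{c|ccc}
 &t\le0.75&0.75\le t\le1&1\le t\le1.5\\\hline
J\ge&\max(0.534\varpi^{-2/3},1.47)&\max(0.728\varpi^{-2/3},1.3)&\max(0.754\varpi^{-2/3},1)\\
\mathcal F\ge&1.55&1.57&1.55
\end{array}
\]
Since $\Gamma\ge4.6\omega J$, the first row shows that $\Gamma\ge1.76$ if $\omega\ge0.3$.

\emph{Conclusion.} There are four cases, each an inequality in the single variable $\omega$.
\begin{enumerate}[(i)]
\item $\omega\ge0.6$. Here $\Gamma-\rho\chi\ge1.76-\alpha/0.57$; for $\rho\le0.57$ this follows from $\Gamma\ge4.6\omega$. Also $(1-\rho)\chi\ge\alpha^2/3$. These give $\mathcal F\ge1.51$ \num.
\item $0.3\le\omega\le0.6$. Put $\Gamma=1.76$, $\rho=\omega^{1/3}$ and $t=1.5$, and minimise over $\chi\ge\alpha$. This gives $\mathcal F\ge1.55$ \num.
\item $\omega\le0.3$ and $\rho\ge0.57$. Here $t\le\log(6.1\varpi)$. With $\Gamma=1.76$, $\chi=\alpha$ and $\rho=\omega^{1/3}$ we get $\mathcal F\ge1.68$ \num.
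\item $\omega\le0.3$ and $\rho\le0.57$. In each column of the table use the bound on $J$, the left end of the range of $t$ to bound $\rho$, and the right end elsewhere. In the last column, $\rho\ge\lambda e^{1.95\zeta(\rho)}$ gives $\rho\ge0.425$, so the right end may be taken as $\min(1.5,\log14.7\varpi)$. This gives the second row \num.
\end{enumerate}

\subsection{The case $c>3.5$}
From now on square brackets denote divided differences, and $x=m-\eta$, $y=m+\eta$. Put $\varrho=\rho[x,y]$. Since $u[x,y]=1$, we have $c\zeta[x,y]=1-\varrho$. With $S_0=\sinh\eta/\eta$ and $T_0=\cosh\eta-S_0$, this and $x+y<c\psi(x)+c\psi(y)$ give
\[
ce^{-m}(mS_0-T_0)<1,\qquad m<ce^{-m}\big((1+m)\cosh\eta-\eta\sinh\eta\big).
\]
Also $2m\ge x+c\psi(x)-1\ge2.4$. If $\eta\le0.85$, the first inequality fails for $m\le1.76$, and the two are incompatible for $m\ge1.76$. In both cases the extreme point is $(m,\eta)=(1.76,0.85)$ \num. So $\eta\ge0.85$, and
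\[
\frac{\zeta'(x)\zeta'(y)}{\zeta[x,y]^2}=\frac{m^2-\eta^2}{(mS_0-T_0)^2}\le\frac1{S_0^2-T_0^2/\eta^2}\le0.86 .
\]
We have
\begin{equation}\label{top}
\rho'(x)\le\varrho\le\rho'(y)\le\rho'(Y)=\frac{XQ(X)}{Y^2(1-Q(X))},
\end{equation}
and by Lemma \ref{encl} this is at most $0.29/c$. Also $c\zeta'(y)\le1$, since either $x\ge1$ or $y\ge0.73c-0.2$. Therefore
\[
w'(x)w'(y)\le0.86(1-\varrho)^2+\varrho+\Big(\frac ce+\frac{0.29}c\Big)\frac{0.29}c<0.98 .
\]

\subsection{Divided differences}
Let $2.1\le c\le3.5$. Put $h=Y-X$, $m_*=(X+Y)/2$, $a=m-X$, $b=Y-m$ and $P(t)=(t-x)(t-y)$. For a function $\phi$ write
\[
\phi_1=\phi[X,Y],\quad\phi_2=\tfrac12(\phi[X,x,Y]+\phi[X,y,Y]),\quad\phi_3=\phi[X,x,y,Y],\quad\langle\phi\rangle=\frac{a\phi_X+b\phi_Y}h,
\]
where $\phi_X=\phi(X)$ and $\phi_Y=\phi(Y)$. We apply this to
\[
k(t)=\rho[x,y,t],\quad g(t)=c\psi[x,y,t],\quad U=k-g=u[x,y,t],\quad j(t)=z[x,y,t]=\varrho+tk(t).
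\]
Since $w$ swaps $x,y$ and swaps $X,Y$, we have
\begin{equation}\label{outer}
P_XU_X=P_YU_Y=a-b,\qquad\text{and hence}\qquad k_1=g_1+U_XU_Y\ge g_1 .
\end{equation}
Put $d=z[x,y]$, $\mu=r[z(x),z(y)]=\varrho/d$ and $\Omega(t)=z[x,t]\,z[y,t]$. Newton's formula applied to \eqref{inv} gives
\begin{equation}\label{key}
(1-\mu t)k(t)=\mu\varrho+\Pi(t),\qquad\text{where }\Pi(t)=\Omega(t)\,r[z(x),z(y),z(t)].
\end{equation}

We shall need the following explicit functions of $c$:
\begin{gather*}
\kappa=0.43-0.078c,\qquad l=0.12(2.9-c)_++0.85(2.9-c)_+^3,\\
m_-=m_1-0.015h_+^2,\qquad m_+=m_2+0.14h_+^2l,\qquad f=\tfrac16ce^{-m_+}\big(2-m_++(4-m_+)h_-^2/80\big),\\
D=\sqrt{1-4\kappa\lambda m_-^2},\qquad\rho_0=\frac{2\lambda}{1+D},\qquad s_0=m_-\rho_0 .
\end{gather*}
Write $\phi_{(i)}=\phi^{(i)}/i!$.

\begin{lemma}\label{rlem}
\begin{enumerate}[(a)]
\item If $2.1\le c\le3.35$ then $r_{(2)}\ge\kappa$ on $[0,X]$, and $N\ge0$ and $\rho'''\ge0$ on $[X,Y]$.
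\item If $2.4\le c\le3.35$ then $\rho''''\ge0$ on $[0,Y]$, and $r_{(4)}(s)\ge0.05(0.6-s)$ on $[0,X]$.
\item If $2.4\le c\le3.1$ then $r_{(3)}(s)\ge-1.1(s_0+0.13-s)_+^2$ and $r_{(4)}\le0.18$ on $[z(X),X]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Lemmas \ref{basic} and \ref{cone} give
\[
\rho'\ge0.94c\lambda^3t,\qquad t\rho''=(1+N)\rho',\qquad t^2\rho'''\ge(3N+2N^2)\rho',\qquad N\ge-z+4.6cz^2e^{-z}.
\]
So $N\ge0$ for $t\ge X_-$, and also for $t\ge1/(4c\lambda)$. Put $\mathsf e=ce^{-s}$, $\varepsilon=0.9c\lambda^3$, $u_1=(\mathsf e+\varepsilon)s$ and $u_2=\mathsf e(1-s)+\varepsilon$. Differentiating $r=\lambda\exp(c\zeta+\rho-\lambda)$, we find on $[0,X]$ that
\begin{align*}
\lambda e^{c\zeta+\varepsilon s^2/2}\le r&\le\lambda e^{c\zeta+0.8\lambda^3},\qquad\qquad r''/r\ge u_2+u_1^2,\\
r'''/r&\ge\mathsf e(s-2)+3u_1u_2+u_1^3-\varepsilon1_{s\le1/(4c\lambda)}\qquad(s\ge z(X)),\\
r''''/r&\ge\mathsf e(3-s)+\mathsf e^2(3-14s+7s^2)+6\mathsf e^3s^2(1-s)+\mathsf e^4s^4+\rho'''' .
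\end{align*}
In the last line the omitted terms add up to at least
\[
(\mathsf e\rho'/s)\big(5.8(1-s+\mathsf es^2)-4s(2-s)-0.4\big)\ge0.
\]
These formulas give the stated lower bounds for $r_{(2)}$ and $r_{(3)}$ \num. They give the lower bound for $r_{(4)}$ wherever $\rho''''\ge0$ \num. The same expansion gives $sr_{(3)}\ge-0.07r_{(2)}$ and $r_{(1)}\le2.5sr_{(2)}$ on $[0,X]$ \num.

By \eqref{inv} we have $z_{(i)}=t\rho_{(i)}+\rho_{(i-1)}$ and $\rho_{(1)}=r_{(1)}z_{(1)}$, and
\begin{align*}
\rho_{(2)}/v&=r_{(1)}\rho_{(1)}+r_{(2)}z_{(1)}^2,\qquad
\rho_{(3)}/v=r_{(1)}\rho_{(2)}+2r_{(2)}z_{(1)}z_{(2)}+r_{(3)}z_{(1)}^3,\\
\rho_{(4)}/v&=r_{(1)}\rho_{(3)}+r_{(2)}(2z_{(1)}z_{(3)}+z_{(2)}^2)+3r_{(3)}z_{(1)}^2z_{(2)}+r_{(4)}z_{(1)}^4,
\end{align*}
with $r$ evaluated at $s$. In particular $\rho''''(0)>0$. Suppose that $\rho''''\ge0$ at $s$. We have
\[
z_{(3)}\ge0.96\rho_{(2)}\ge0.96vr_{(2)}z_{(1)}^2,\qquad\frac{vz_{(2)}}{tz_{(3)}}\le\frac{3v(3+N)}{3+6N+2N^2}\le3.7 .
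\]
So the terms containing $r_{(1)}$, $r_{(3)}$ and $r_{(4)}$ are at least $-0.1$, $-0.78$ and $-0.16$ times $r_{(2)}z_{(1)}z_{(3)}$. Hence $\rho''''(t)>0$, and (b) follows by induction.

Finally let $c\le3.1$. For as long as $\rho_{(i)}\le\lambda^2$ for $1\le i\le4$, we have on $[0,z(X)]$ that
\[
r_{(1)}\le2.1\lambda^2,\quad r_{(2)}\le0.38,\quad r_{(3)}\le0.01,\quad r_{(4)}\le0.36,\quad 1/(1-Q)\le1.13\qquad\num .
\]
The recursion then gives $\rho_{(i)}\le0.8\lambda^2$. By continuity $\rho_{(i)}\le\lambda^2$ on $[0,X]$. Substituting this into $r=\lambda e^u$ gives $r_{(4)}\le0.18$ on $[z(X),X]$ \num.
\end{proof}

\subsection{The case $2.1\le c\le2.4$}
By \eqref{key}, $k_X\ge\mu\varrho+\kappa\lambda^2$, where $\varrho\ge1-c/e$ and $\mu\ge2\kappa\lambda m$. If $m\le m_*$, this exceeds $g_X$, which is at most $\frac c2\psi''((X+2m)/3)\le0.03$. So by \eqref{outer}, $U_X>0$ and $m>m_*$. Therefore
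\[
\varrho_1:=1-cm_1e^{-m_1}\le\varrho\le0.28 .
\]
Put $\bar\rho=(\rho(x)+\rho(y))/2$. From $r(s)\ge\lambda+\kappa s^2$ we get $\bar\rho\ge\rho_0$, and hence $\mu\ge2\kappa s_0$.

Since $\psi''$ is increasing and concave on $[0,2]$, we have $g_Y\ge c\psi[X_-,Y_-,Y_-]$ and $g_X\ge c\psi[X_-,X_-,Y_-]$. These give $g_Y>0$ and $g_X\ge-2(2.4-c)k_X$ \num. So by \eqref{outer},
\[
k_1\le g_1+\vartheta k_Xk_Y,\qquad\text{where }\vartheta=1+2(2.4-c).
\]

By Lemma \ref{cone}, $\rho$ has non-negative Schwarzian as a function of $t^2$. The cross-ratio inequality at $X,x,y,Y$ then reads
\[
k_1\ge\frac{k_Xk_Y}\varrho-\frac{\rho[X,Y]}{4mm_*}.
\]
The function $z(t)$ also has non-negative Schwarzian on $[X,Y]$, because $3+6N+2N^2\ge\frac32q(3+N)^2$ when $N\ge(4.6p-0.77)_+$. Hence $\Omega_X\Omega_Y\ge d^2z[X,Y]^2$.

Put $\pi=\kappa X_-(1-\rho_+)/h_+$, so that $\pi\le\kappa z[X,Y]$. By \eqref{key} and minimising over $d$,
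\[
\sqrt{k_Xk_Y}\ge\frac{\varrho^2+\pi d^2}{d-m_*\varrho}\ge\varrho\,\Theta,\qquad\text{where }\Theta=2\Big(\pi m_1+\sqrt{\pi^2m_1^2+\pi}\Big).
\]
We combine the last three displays and bound $g_1$ by a Taylor expansion about $m_*$. This gives
\[
\varrho_1(1-\vartheta\varrho_1)\Theta^2\le\frac{ce^{-m_1}(2-m_1+0.08h_+^2)}6+\frac{1+c\max_\pm\psi[X_\pm,Y_+]}{4m_1^2}.
\]
This inequality is false throughout the range \num. At $c=2.1$, $2.25$ and $2.4$ the left side is $0.228$, $0.195$ and $0.141$, while the right side is $0.182$, $0.152$ and $0.130$.

\subsection{The case $3.1\le c\le3.5$}
We first show that for all $c\in[2.4,3.5]$,
\begin{equation}\label{lbound}
U_X\le l,\qquad m\le m_+,\qquad k_1\ge g_1\ge f .
\end{equation}
Suppose $U_X>0$. We have $U_X=(1-u[X,x])/(y-X)$, where $y-X\ge\max(Y-x,x-X)$ and $x\le1.75$. Also $u'\ge cte^{-t}+0.94c\lambda^3t$, and this lower bound is concave. So it suffices to check $U_X\le l$ at $x=X$, $m_*$ and $1.75$ \num. The bound on $m$ then follows from \eqref{outer}. Next, $g_1$ decreases when its nodes increase. Move both pairs of nodes so that they are centred at $m_+$, and expand $\psi$ about that point. This gives $g_1\ge f$.

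Now let $c\ge3.1$, so that $m\le m_*$. We have $k_1\le k_Y/h$. If $c\le3.35$ then $\rho''$ is increasing and convex on $[X,Y]$, so $k_Y\le\rho[X,Y,Y]$. In any case $k_Y\le\rho'(Y)/(Y-x)$. Thus
\[
k_1\le\frac{\rho'(Y)-\rho[X,Y]}{h^2}\quad(c\le3.35),\qquad k_1\le\frac{2\rho'(Y)}{h^2}\quad(c\ge3.35).
\]
We bound $\rho'(Y)$ by \eqref{top} and Lemma \ref{encl}, and use $\rho[X,Y]\ge(X_-/Y_+-\rho_+)/h_+$. Both bounds on $k_1$ are then less than $f$ \num, contradicting \eqref{lbound}. The closest cases are $0.047<0.056$ at $c=3.1$ and $0.040<0.044$ at $c=3.35$.

\subsection{The case $2.4\le c\le3.1$}
Here we use the assumption $w'(x)w'(y)\ge1$. It gives an upper bound on $k_3$, while \eqref{key} gives a larger lower bound.

We have $U_X\ge-g_X\ge-\frac c2\psi''((X+2m)/3)\ge-0.12$. Together with \eqref{outer} and \eqref{lbound}, this gives $m\ge m_-$ and $a,b\in[0.47h,0.53h]$.

\paragraph{The upper bound.}
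Let $V(t)=U_X/(1-(t-X)U_X)$. By \eqref{outer}, $V$ agrees with $U$ at $X$ and $Y$. Put $\theta=1-2\eta V(x)$. Then $1+2\eta V(y)=1/\theta$ and $(y-X)(Y-y)=\theta(x-X)(Y-x)$.

We have $u'(x)=1-2\eta U(x)$ and $u'(y)=1+2\eta U(y)$. Our assumption implies $u'(x)/\theta+\theta u'(y)\ge2$, and this rearranges to
\[
\theta^3(U-V)[X,y,Y]\le(U-V)[X,x,Y].
\]
Equivalently $(U-V)_3\le\gamma(U-V)_2$, where $\gamma=\eta^{-1}\tanh(3\operatorname{artanh}(\eta V(m)))$. The number $\gamma$ lies between $V(m)$ and $3V(m)$, and so $V_3\le\gamma V_2$. Hence
\[
k_3-\gamma k_2\le g_3-\gamma g_2 .
\]

If $U_X\ge0$ then $\gamma\le3.3l$. Moving $x,y$ to be centred at $m_*$ only increases $g_3$ and $-g_2$. If $U_X<0$, this move changes $g_3$ by at most $0.02|U_X|$, whereas $-\gamma g_2\le-0.03|U_X|$. Also $k_2\ge0$ by Lemma \ref{rlem}(b). In both cases a Taylor expansion gives
\begin{equation}\label{upper}
k_3-3.3lk_2\le\mathcal U:=ce^{-m_1}\Big(\frac{4-m_1+0.09h_+^2}{120}+3.3l\,\frac{3-m_1+0.1h_+^2}{24}\Big).
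\end{equation}

\paragraph{Bounds of low order.}
Put $\bar z=(z(x)+z(y))/2$. As before $\bar\rho\ge\rho_0$, $\bar z\ge s_0$ and $\mu\ge2\kappa s_0$. Also $d=\bar\rho+m\varrho$ and $\varrho\ge1-cme^{-m}$. Define
\begin{gather*}
\varrho_0=\max\{2\kappa s_0\rho_0/D,\ 1-cm_-e^{-m_-}\},\qquad d_-=\rho_0+m_-\varrho_0,\qquad d_+=(1-\lambda)X_+/h_-,\\
\mu_0=\max\{2\kappa s_0,\ \varrho_0/d_+\},\qquad v_0=1/(1-\mu_0m_-),\\
k_0=\mu_0\varrho_0+\kappa\lambda^2,\qquad J_0=\varrho_0+X_-k_0,\qquad J_1=k_0+Y_-f .
\end{gather*}

We have $\rho[X,Y]-\varrho=(Pk)_1\ge0$. This is clear if $U_X\le0$, and otherwise it is equivalent to $g_1\ge g_XU_Y$, which holds because $U_Y\le0.2$. So $\varrho\le(X_+/Y_--\lambda)/h_-\le h_-Y_-f/0.7$ \num. Since $j_1=k_X+Yk_1$, it follows that $j_Y\ge1.7j_X$. As $P_X\le1.2P_Y$, we get $z[X,Y]-d=(Pj)_1\ge0$. Therefore
\begin{gather*}
d_-\le d\le d_+,\qquad\mu\ge\mu_0,\qquad k_X\ge k_0,\qquad j_X\ge J_0,\qquad j_1\ge J_1,\\
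d^2\le0.72(j_X+j_Y),\qquad ad\le0.3,\qquad bd+P_Yj_Y=X-\bar z\le0.41\qquad\num .
\end{gather*}

\paragraph{Expanding $\Pi$.}
By Newton's formula,
\[
\Pi=\Omega\,\big(\mathsf r_2+\mathsf r_3(z-\bar z)\big)+P\,\Omega^2\,\mathsf r_4(t).
\]
Here $\mathsf r_3$ is the divided difference of $r$ at $z(x),z(x),z(y),z(y)$, and $\mathsf r_4(t)$ has the extra node $z(t)$. The numbers $\mathsf r_2\pm d\eta\,\mathsf r_3$ are second divided differences of $r$, so they are at least $\kappa$. The nodes of $\mathsf r_4$ have mean less than $0.6$, so $0\le\mathsf r_4\le0.18$ by Lemma \ref{rlem}.

Put $\tau=d\eta\le0.285$. We have $\bar z=m\bar\rho+\tau^2\mu/d$ and $\bar\rho\ge\lambda+\kappa(\bar z^2+\tau^2)$. Hence
\[
\bar z-s_0\ge\tau^2(\kappa m_-+2\kappa s_0/d_+)/D\ge0.75\tau^2\qquad\num .
\]
By Lemma \ref{rlem}(c),
\[
\mathsf r_3\ge-1.1\int_{-1}^1\tfrac34(1-\xi^2)(0.13-0.75\tau^2-\tau\xi)_+^2\,d\xi\ge-0.0205\qquad\num .
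\]
Now $\Omega=d^2+2d(t-m)j+Pj^2$ and $z-\bar z=d(t-m)+Pj$. Multiplying out gives
\begin{align*}
\Pi_3&=d\big\{(\mathsf r_2-d\eta\mathsf r_3)j[X,x,Y]+(\mathsf r_2+d\eta\mathsf r_3)j[X,y,Y]\big\}+\mathsf r_2(j^2)_1+\mathsf r_3C+(\Omega^2\mathsf r_4)_1,\\
\Pi_2&=\mathsf r_2\big(2dj_1+2d\eta^2j_3+\langle j^2\rangle\big)+\mathsf r_3C'+\langle\Omega^2\mathsf r_4\rangle,
\end{align*}
where
\begin{align*}
C&=3d^2j_1+3d\langle j^2\rangle+(Pj^3)_1,\\
C'&=3d^2\langle j\rangle+2d^2\eta^2j_2+3d\big((t-m)^2j^2\big)_1+\langle Pj^3\rangle .
\end{align*}
By \eqref{key},
\[
(1-\mu m)k_3=\mu k_2+\Pi_3,\qquad(1-\mu m)k_2=\mu k_1+\mu\eta^2k_3+\Pi_2 .
\]

\paragraph{The lower bound.}
The bounds of low order give
\[
0\le C\le3d^2j_1+(1.23j_Y^2+0.9j_X^2)/h\le4.52(j^2)_1 .
\]
Also $\Omega_X\le(d-aj_X)^2$. By Lemma \ref{rlem} the second divided differences of $k$ and $j$ are non-negative, and $j_2\ge k_1$. Hence $\Pi_3\ge\mathcal G(d)+2\kappa d(j_2-k_1)$, where
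\[
\mathcal G(d)=2\kappa df+(\kappa-0.093)J_1(2J_0+h_-J_1)-0.18(d-0.47h_-J_0)^4/h_- .
\]
The function $\mathcal G$ is concave, and it is positive at $d_\pm$ \num. So $k_3>0$. It follows that $j_3=k_2+mk_3\ge0$ and $k_1+mk_2\le j_2\le k_1+mj_3$.

Since $\eta^2k_1\le\langle j\rangle$ and $d^2\le1.54\langle j\rangle$, we get $0\le C'\le9(\langle j^2\rangle+2d\eta^2j_3)$. As $9\times0.0205\le\kappa$, this gives $\Pi_2\ge2\kappa dj_1$, and so
\[
k_2\ge K_2:=v_0(\mu_0f+2\kappa d_-J_1).
\]
Finally $v_0(\mu_0+2\kappa d_-m_-)\ge3.3l$ \num. By concavity in $d$,
\[
k_3-3.3lk_2\ge\mathcal L:=\min_{d\in\{d_-,d_+\}}\Big\{v_0\mathcal G(d)+\big(v_0(\mu_0+2\kappa dm_-)-3.3l\big)K_2\Big\}.
\]
Both $\mathcal L$ and $\mathcal U$ are explicit functions of $c$, and $\mathcal L>\mathcal U$ on $[2.4,3.1]$ \num:
\[
\begin{array}{c|cccccc}
c&2.4&2.5&2.7&2.9&3.0&3.1\\\hline
\mathcal L&0.054&0.052&0.036&0.025&0.020&0.0161\\
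\mathcal U&0.048&0.035&0.021&0.015&0.015&0.0148
\end{array}
\]
This contradicts \eqref{upper} and completes the proof of Proposition \ref{stable}.\qed

\section{Summary and open problems}
We have shown that $L_{c,n}$ is asymptotically normal for every $c>1$, and that $L_{c,n}/n$ converges to $B(\mu_c)=\min\Psi/(2c)$. We centred at a median. We have not proved that the mean or $B(\mu_c)n$ can be used in its place, nor that $\operatorname{Var}L_{c,n}\sim\sigma^2n$, although we expect all three.

Numerically, the minimiser of $\Psi$ is $x_0$ for $c$ up to about $2.66$ and is $X$ from about $2.87$ on, and it moves continuously in between. It would be interesting to know how these two transitions show in the structure of a longest cycle. One could also ask for a local limit theorem, and for the degree sequences that give non-Gaussian fluctuations.

\end{document}
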